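\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\Tr{{\rm Tr}}
\def\ov{\overline}
\def\un{\underline}
\def\LL{{\cal L}}
\def\MM{{\cal M}}
\def\Br{{\cal B}_r}
\def\hBr{\widehat{\cal B}_r}
\def\Bad{{\cal B}_{\rm ad}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{Braided Adjoint Vector Fields as a Group Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the result of Gurevich, Pyatov and Saponov which realizes quantum adjoint
vector fields inside the braided differential algebra of quantum right-invariant ones. All the required
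permutation relations follow from one identity, valid in any group, and from a mirror symmetry of the
defining relations. We also establish the action of both algebras on quantum functions and the
restriction of the adjoint fields to braided orbits. The realization turns out to have a nonzero kernel,
so the subalgebra it produces is a proper quotient of the algebra given by the adjoint relations.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020: 17B37, 81R50}

\section{Introduction}

Differential operators on a quantum group are commonly described by a matrix $M$ of ``functions'', a
matrix $L$ of ``exponentiated vector fields'', and a rule for permuting their entries. The best known
example is the Heisenberg double (see \cite{IP} and the references there). In \cite{GPS} D.~Gurevich,
P.~Pyatov and P.~Saponov gave such a rule for an arbitrary quantum matrix (QM) algebra of functions,
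with vector fields generating a reflection equation (RE) algebra. They called the outcome a
{\em braided differential (BD) algebra}.

When the functions also form an RE algebra, there are two BD algebras: the algebra $\Br$ of
right-invariant vector fields and the algebra $\Bad$ of adjoint ones. The main result of \cite{GPS}
connects them.\footnote{Propositions 11--13 of the arXiv version, which are our Theorem \ref{th:main}.
The module structure of Proposition 10 of \cite{GPS} is contained in our Proposition \ref{pr:pbw}.}
It says that the matrix
$$
Q=LM^{-1}L^{-1}M,
$$
formed in $\Br$, obeys the relations of $\Bad$ and acts on functions as the adjoint vector fields do.
The calculation behind these relations is not displayed in \cite{GPS}.

For R-matrices coming from quantum groups the same commutator has been studied in other settings.
A.~Alekseev \cite{A} met it as the monodromy around a handle and recorded the exchange relations of
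its two factors, in our notation $L$ and $M^{-1}L^{-1}M$. It is the quantum moment map of
M.~Varagnolo and E.~Vasserot \cite[Proposition 1.8.3]{VV} and of D.~Jordan \cite[Section 7.4]{J}.
The proof in \cite{J} first obtains the RE for the commutator from a pair of homomorphisms with
braided-commuting images. The moment map property is then checked on generators in a separate
calculation.

We go in the opposite direction and begin by showing that $RQR$ commutes with both $M$ and $L$.
Since $Q$ is a word in $L$ and $M$, its RE then needs no calculation. The commutation with $M$ is
visible from the identity
$$
RQR=\eta\,SZ^{-1}S^{-1}Z,\qquad S=RLR,\quad Z=(MR)^2,
$$
where $\eta$ is the numerical parameter of $\Br$. The commutation with $L$ follows by reading the
relations backwards. This argument (Lemma \ref{lem}) uses no coproduct, Hecke condition or Yang--Baxter
equation.

Two known ideas lie behind it. At $\eta=1$ the relations of $\Br$ are those of the two-strand braid
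group of a punctured torus (see \cite{BJ}). There the lemma expresses the fact that a point travelling
along the boundary does not interfere with the other point. The backward reading is modelled on the
duality anti-involution of double affine Hecke algebras \cite{Ch}. Our contribution is the short
algebraic argument, not the statement of the lemma.

Two points in \cite{GPS} need correcting. First, the map from $\Bad$ onto the subalgebra generated
by $Q$ and $M$ is called an embedding in the introduction of that paper, but it is never injective
(Proposition \ref{pr:ker}). What is true is what the propositions of \cite{GPS} assert: this subalgebra
obeys the adjoint relations and acts by the adjoint action. Second, the factors in one formula have to
be taken in the reverse order (Remark \ref{rem:order}).

In Section \ref{sec:2} we fix the notation. In Section \ref{sec:3} we check, along standard lines, that
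both BD algebras act on the functions. Section \ref{sec:4} contains the main theorem. In Section
\ref{sec:5} we pass to braided orbits and finish with the case of $GL(2)$.

\section{R-matrices, R-traces and matrix copies}
\label{sec:2}

We work over $\K={\mathbb R}$ or ${\mathbb C}$ with a space $V$ of dimension $n$. For
$R\in{\rm End}(V^{\otimes2})$ the symbol $R_k$ means $R$ acting in the factors $k$, $k+1$ of a tensor
power of $V$, and we often write $R$ for $R_1$. For an $n\times n$ matrix $X$ over an algebra we put
$X_1=X\otimes I\otimes\dots\otimes I$. An R-matrix is an invertible solution of $R_1R_2R_1=R_2R_1R_2$.

Throughout, $R$ is an R-matrix of $GL(m)$-type. This means that $R^2=I+\lambda R$ with
$\lambda=q-q^{-1}$, where $q$ is $1$ or not a root of unity, that the $q$-antisymmetrizer $A_m$ on
$V^{\otimes m}$ has rank one, and that $A_{m+1}=0$. We use the following standard properties of such an
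$R$ (see \cite{G,GPS0,IP}).

First, $R$ is skew-invertible: there is $\Psi\in{\rm End}(V^{\otimes2})$ with
\begin{equation}
\sum_{j,l}R_{ij}^{kl}\,\Psi_{la}^{jb}=\delta_i^b\,\delta_a^k .
\label{psi}
\end{equation}
Second, let $C=\Tr_{(2)}\Psi$ and $\Tr_RX=\Tr(CX)$, and let $\Tr_{R(2)}$ be this R-trace taken in the
second factor. Then $C\otimes C$ commutes with $R$, and for every $X$
\begin{equation}
\Tr_{R(2)}R=I,\qquad \Tr_{R(2)}R^{-1}=q^{-2m}I,\qquad
\Tr_{R(2)}R^{\pm1}X_1R^{\mp1}=(\Tr_RX)\,I .
\label{tr}
\end{equation}
Also, $\Tr_RI=q^{-1}+q^{-3}+\dots+q^{1-2m}\ne0$ and $\Tr_{R(1\dots m)}A_m=q^{-m^2}$.

Let $F$ be an R-matrix compatible with $R$, that is, $R_1F_2F_1=F_2F_1R_2$ and $F_1F_2R_1=R_2F_1F_2$.
The copies of a matrix $X$ are
$$
X_{\ov1}=X_{\un1}=X_1,\qquad X_{\ov{k+1}}=F_kX_{\ov k}F_k^{-1},\qquad
X_{\un{k+1}}=F_k^{-1}X_{\un k}F_k .
$$
Conjugation by $F_kF_{k+1}$ takes $R_k,F_k,X_{\ov k}$ to $R_{k+1},F_{k+1},X_{\ov{k+1}}$. Hence a
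relation among $R_1$, $F_1$ and first copies stays true when the index $1$ is replaced by $k$. We call
this {\em shifting} the relation.

The QM algebra $\MM(R,F)$ is generated by the entries of a matrix $M$ subject to
$[R_1,M_1M_{\ov2}]=0$. For $F=R$ it is the RE algebra $\MM(R)$, whose relations can be written in
either of the forms
\begin{equation}
RM_1RM_1=M_1RM_1R,\qquad M_1M_{\ov2}=M_{\un2}M_1 .
\label{RE}
\end{equation}
The matrix $M$ then obeys the Cayley--Hamilton identity \cite{GPS0}
\begin{equation}
\sum_{k=0}^m(-q)^ka_k(M)M^{m-k}=0,\qquad a_0=1,\quad
a_m(M)=\Tr_{R(1\dots m)}(A_mM_{\ov1}\cdots M_{\ov m}),
\label{CH}
\end{equation}
where the $a_k(M)$ are central and are polynomials in $\Tr_RM,\dots,\Tr_RM^m$. So $M$ becomes
invertible once $a_m(M)$ is inverted. We write $\LL(R)$ for another copy of the RE algebra, with
generating matrix $L$ or $Q$.

\section{Two BD algebras and their action on functions}
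\label{sec:3}

\begin{definition}{\bf \cite{GPS}} \ {\rm
Fix $\eta\in\K\setminus0$. The algebra $\Br$ is generated by $\MM(R,F)$ and $\LL(R)$ subject to
\begin{equation}
RL_1RM_1=\eta\,M_1L_{\ov2}.
\label{right}
\end{equation}
The algebra $\Bad$ is generated by $\MM(R)$ and $\LL(R)$ subject to
\begin{equation}
RQ_1RM_1=M_1RQ_1R,\qquad\mbox{or equivalently}\qquad Q_1M_{\ov2}=M_{\un2}Q_1 .
\label{adj}
\end{equation}}
\end{definition}

Shifting (\ref{right}) gives $R_pL_{\ov p}R_pM_{\ov p}=\eta M_{\ov p}L_{\ov{p+1}}$. Since $R_p$ commutes
with $M_{\ov1}\cdots M_{\ov{p-1}}$, induction yields
\begin{equation}
R_p\cdots R_1L_1R_1\cdots R_p\,M_{\ov1}\cdots M_{\ov p}
=\eta^p\,M_{\ov1}\cdots M_{\ov p}\,L_{\ov{p+1}} .
\label{chain}
\end{equation}
No relation other than (\ref{right}) has been used here.

\begin{proposition}
\label{pr:pbw}
The multiplication maps $\MM(R,F)\otimes\LL(R)\to\Br$ and $\MM(R)\otimes\LL(R)\to\Bad$ are bijective.
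Consequently, each BD algebra acts on its algebra of functions, with $M$ acting by left multiplication
and with $L\triangleright1=I$, respectively $Q\triangleright1=\xi I$ for any chosen $\xi\in\K$.
In the first case
\begin{equation}
L_1\triangleright R_1\cdots R_p\,M_{\ov1}\cdots M_{\ov p}
=\eta^p\,R_1^{-1}\cdots R_p^{-1}M_{\ov1}\cdots M_{\ov p}.
\label{Lact}
\end{equation}
\end{proposition}

\begin{proof}
We use the usual criterion that the permutation rule should preserve the two defining ideals
(cf.~\cite{GS}). Write $L$ for $Q$ in the adjoint case and put $S=R_1L_1R_1$. Both rules read
$SM_1=M_1K$, with $K=\eta L_{\ov2}$ or $K=S$.

By (\ref{psi}), the sums $\sum_{i,k}R_{ij}^{kl}z^i_k$, for all $j,l$, span the same space as the elements
$z^i_k$. So a factor $R$ whose two second indices are free can be cancelled. In particular, the rule is
equivalent to a system rewriting each product $L_i^jM_k^l$ in the opposite order. This system has no
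overlaps. Therefore the algebra $D$ defined by the rule alone is $T(M)\otimes T(L)$ as a vector space,
where $T$ denotes the free algebra. The remaining relations are the entries of
$$
\Theta=[R_1,M_1M_{\ov2}],\qquad \Lambda=[R_1,L_1R_1L_1].
$$

By the Yang--Baxter equation, $R_2SR_2$ commutes with $R_1$. In $D$ we have
$R_2SR_2\,M_1M_{\ov2}=M_1M_{\ov2}\,K'$, where $K'=\eta^2L_{\ov3}$ in the first case, by (\ref{chain}),
and $K'=R_2SR_2$ in the second. In both cases $K'$ commutes with $R_1$. Hence
\begin{equation}
R_2R_1\cdot L_1R_1R_2\,\Theta=\Theta K' .
\label{c1}
\end{equation}
Next, $R_2$ commutes with $M_1$, so $[R_2,SR_2S]\,M_1=M_1[R_2,KR_2K]$. The Yang--Baxter equation gives
$[R_2,SR_2S]=R_1R_2\Lambda R_2R_1$. In the first case shifting gives
$[R_2,KR_2K]=\eta^2F_1F_2\Lambda(F_1F_2)^{-1}$. Thus in both cases
\begin{equation}
R_1R_2\cdot\Lambda\,R_2R_1M_1=M_1\,G\Lambda G'
\label{c2}
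\end{equation}
with numerical matrices $G$, $G'$.

In (\ref{c1}) and (\ref{c2}) invert the factor before the dot, and then cancel first $R_2$ and then $R_1$
as above. We find that the entries of $L$ move to the right through the span of the entries of $\Theta$,
and those of $M$ move to the left through the span of the entries of $\Lambda$. So
$\langle\Theta\rangle\otimes T(L)$ and $T(M)\otimes\langle\Lambda\rangle$ are two-sided ideals of $D$,
which proves the first claim.

The modules are those induced from the characters $L\mapsto I$ and $Q\mapsto\xi I$ of $\LL(R)$.
Formula (\ref{Lact}) is (\ref{chain}) applied to $1$.
\end{proof}

\section{Adjoint vector fields via right-invariant ones}
\label{sec:4}

From now on $F=R$. As in \cite{GPS}, we extend $\Br$ by $a_m(L)^{-1}$ and $a_m(M)^{-1}$, and we denote
the result by $\hBr$. All we use about this extension is that $L$ and $M$ are invertible over it.

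\begin{lemma}
\label{lem}
Let $R,L,M$ be elements of a group and let $\eta$ be a central element such that
\begin{equation}
RMRM=MRMR,\qquad RLRL=LRLR,\qquad RLRM=\eta\,MRLR^{-1}.
\label{grp}
\end{equation}
Put $Q=LM^{-1}L^{-1}M$. Then $RQR$ commutes with $M$ and with $L$.
\end{lemma}

\begin{proof}
Put $S=RLR$ and $Z=MRMR$. By the first relation, $Z$ commutes with $R$ and $M$. The third relation says
that $M^{-1}SM=\eta SR^{-2}$. Hence $M$ commutes with $SZ^{-1}S^{-1}$, and so with
\begin{align*}
SZ^{-1}S^{-1}Z&=RLR\cdot R^{-1}M^{-1}R^{-1}\cdot M^{-1}S^{-1}M\cdot RMR\\
&=RLM^{-1}R^{-1}\cdot\eta^{-1}RL^{-1}R^{-1}\cdot RMR\;=\;\eta^{-1}RQR .
\end{align*}

Now read all words backwards and interchange $L$ and $M$. The first two relations change places. The
third becomes $LRMR=\eta R^{-1}MRL$, which is the same relation conjugated by $R$. The word
$RLM^{-1}L^{-1}MR$ does not change. So what we have just proved, applied in the opposite group, shows
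that $RQR$ commutes with $L$.
\end{proof}

For a vector $v$ of a module and a matrix $X$ we write $Xv$ for the matrix with entries $X_i^jv$.

\begin{theorem}
\label{th:main}
In the algebra $\hBr$ put $Q=LM^{-1}L^{-1}M$ and $N=M^{-1}Q$, and let $\xi=\eta^{-1}q^{2m}$.
\begin{enumerate}
\item We have
\begin{equation}
RQ_1RQ_1=Q_1RQ_1R,\qquad RQ_1RM_1=M_1RQ_1R.
\label{QM}
\end{equation}
So there is a homomorphism $\varphi:\Bad\to\hBr$ onto the subalgebra generated by the entries of $Q$
and $M$.
\item We have
\begin{equation}
RN_1RN_1=N_1RN_1R,\qquad R^{-1}N_1RM_1=M_1R^{-1}N_1R.
\label{NM}
\end{equation}
These relations hold in $\Bad[a_m(M)^{-1}]$ as well.
\item If a vector $v$ of a $\hBr$-module satisfies $Lv=Iv$, then $Qv=\xi Iv$. So $f\mapsto fv$ is a
homomorphism of $\Bad$-modules, where $\MM(R)$ carries the action of Proposition \ref{pr:pbw} with this
value of $\xi$.
\item For all $k,p\geqslant1$ this action is given by
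\begin{equation}
(Q_{\ov1}\cdots Q_{\ov k})\triangleright(M_{\ov{k+1}}\cdots M_{\ov{k+p}})
=\xi^k\,M_{\un{k+p}}\cdots M_{\un{k+1}} .
\label{Qact}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
1. Apply Lemma \ref{lem} to $R,L_1,M_1$ in the group of invertible $n^2\times n^2$ matrices over $\hBr$.
The matrix $U=RQ_1R$ commutes with $M_1$ and $L_1$, and therefore with $Q_1$. This is (\ref{QM}).

2. We use only (\ref{RE}) and (\ref{QM}). The matrix $R^{-1}N_1R=(RM_1R)^{-1}U$ commutes with $M_1$,
because both factors do. This is the second relation. Conjugated by $R$, it says that $N_1$ commutes
with $M_{\ov2}$. Also, $N_1=M_1^{-1}Q_1$ commutes with $U$. So $N_1$ commutes with
$M_{\ov2}^{-1}U=RN_1R$, which is the first relation.

3. Rewrite (\ref{right}) as $L_1^{-1}R^{-1}M_1=\eta^{-1}RM_1L_{\ov2}^{-1}$ and apply it to $v$. Since
$L^{-1}v=Iv$, we get $L_1^{-1}R^{-1}M_1v=\eta^{-1}RM_1v$. Taking $\Tr_{R(2)}$ gives $L^{-1}Mv=\xi Mv$
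by (\ref{tr}). Thus $Qv=\xi\,LM^{-1}Mv=\xi Iv$. The last claim follows because the module $\MM(R)$ is
induced from $Q\mapsto\xi I$.

4. Both $X=Q$ and $X=M$ satisfy $X_1M_{\ov2}=M_{\un2}X_1$. Shifting gives
$X_{\ov j}M_{\ov{j+1}}=R_j^{-1}M_{\ov j}R_jX_{\ov j}$. Let $\Pi_0=I$ and $\Pi_j=\Pi_{j-1}X_{\ov j}$,
where at each step $X$ is either $Q$ or $M$. As $\Pi_{j-1}$ commutes with $R_j$, induction on $j$ gives
$$
\Pi_jM_{\ov{j+1}}=R_j^{-1}\,\Pi_{j-1}M_{\ov j}\,R_jX_{\ov j}
=R_j^{-1}M_{\un j}\,\Pi_{j-1}R_jX_{\ov j}=M_{\un{j+1}}\Pi_j .
$$
Moving the last copy of $M$ to the front $p$ times, we obtain for all $k\geqslant0$
\begin{equation}
Q_{\ov1}\cdots Q_{\ov k}\,M_{\ov{k+1}}\cdots M_{\ov{k+p}}
=M_{\un{k+p}}\cdots M_{\un{k+1}}\,Q_{\ov1}\cdots Q_{\ov k}.
\label{move}
\end{equation}
Applied to $1$, this is (\ref{Qact}).
\end{proof}

The theorem is now proved. The rest of this section comments on its statement.

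\begin{remark}
\label{rem:order}{\rm
In the arXiv version of \cite{GPS} the right-hand side of (\ref{Qact}) is printed with increasing
indices. For $k=1$, $p=2$ the two orders agree only if $M_1$ commutes with $M_{\un2}$. By (\ref{RE}) this
means $\lambda M_1[R,M_1]=0$, which for $q\ne1$ would force an invertible $M$ to be a scalar matrix.}
\end{remark}

\begin{remark}{\rm
The extension $\hBr$ has the expected size, and so has a nonzero module as in part 3. Put $a=a_m(M)$.
Since $A_m$ has rank one and commutes with $M_{\ov1}\cdots M_{\ov m}$, their product is $q^{m^2}aA_m$.
Since $A_{m+1}=0$, the Jucys--Murphy element $R_m\cdots R_1R_1\cdots R_m$ equals $q^2$ on the image of
$A_m$. So (\ref{chain}) with $p=m$, multiplied by $A_m$, gives
$q^2L_{\ov{m+1}}A_m\,a=\eta^m a\,L_{\ov{m+1}}A_m$. The matrix $L_{\ov{m+1}}A_m$ is conjugate to
$L\otimes A_m$ by a numerical matrix, whence $La=\eta^mq^{-2}aL$. Reading this argument backwards, and
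using (\ref{move}) with $k=0$ for the matrix $L$, we get $a_m(L)M=\eta^mq^{-2}Ma_m(L)$. Therefore
$\hBr=\MM(R)[a^{-1}]\otimes\LL(R)[a_m(L)^{-1}]$. As $a_m(I)\ne0$, this algebra acts on the nonzero space
$\MM(R)[a^{-1}]$, and one can take $v=1$.}
\end{remark}

Classical adjoint vector fields $K$ obey $\Tr(KM^k)=0$, which does not follow from their commutation
relations. The same happens here. A related link between left- and right-invariant vector fields in the
Heisenberg double is found in \cite{IP}.

\begin{proposition}
\label{pr:ker}
In $\hBr$ we have $\Tr_R(QM^{-1})=\xi\,\Tr_RM^{-1}$. The homomorphism $\varphi$ is not injective.
\end{proposition}

\begin{proof}
Invert (\ref{right}), and multiply by $L_1$ on the left and by $R$ on the right. With
$L_1L_{\ov2}^{-1}=L_{\un2}^{-1}L_1$ this gives
$$
L_1M_1^{-1}R^{-1}L_1^{-1}=\eta^{-1}L_1L_{\ov2}^{-1}M_1^{-1}R
=\eta^{-1}R^{-1}\bigl(L_1^{-1}RL_1M_1^{-1}\bigr)R .
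$$
Take the R-trace in both factors. The outer conjugation by $R$ drops out, because $R$ commutes with
$C\otimes C$. By (\ref{tr}) we get $q^{-2m}\Tr_R(LM^{-1}L^{-1})=\eta^{-1}\Tr_RM^{-1}$, which is the
identity claimed.

By (\ref{CH}), the matrix $M'=M^{-1}a_m(M)$ has entries in $\MM(R)$. So $\Tr_R((Q-\xi I)M')$ is an
element of $\Bad$, and it lies in $\ker\varphi$. It is nonzero, since the character $Q\mapsto0$,
$M\mapsto I$ of $\Bad$ sends it to $-\xi q^{-m^2}\Tr_RI$.
\end{proof}

\section{Restriction to braided orbits}
\label{sec:5}

A braided orbit ${\cal O}$ is the quotient of $\MM(R)$ by relations $\Tr_RM^k=c_k$, $1\leqslant k\leqslant m$,
with $c_k\in\K$. By (\ref{CH}), all $a_k(M)$ and all $\Tr_RM^k$ become numbers on ${\cal O}$. If the
number $a_m(M)$ is nonzero, so that $N$ is defined, the same is true of the traces of negative powers
of $M$. The trace argument below is the standard one, used also in \cite{GPS,GS}.

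\begin{proposition}
The elements $\Tr_RM^k$ are central in $\Bad$, so $\Bad$ acts on every braided orbit. The elements
$\Tr_RN^k$ are central in $\Bad[a_m(M)^{-1}]$ and act on functions as multiplication by polynomials in
the traces $\Tr_RM^{-j}$. In particular, they act by numbers on every orbit with $a_m(M)\ne0$.
\end{proposition}

\begin{proof}
For $X=M$ and $X=Q$ we have $X_1M_{\ov2}^k=M_{\un2}^kX_1$. By (\ref{NM}) we also have
$N_1N_{\ov2}^k=N_{\un2}^kN_1$ and $M_1N_{\un2}^k=N_{\un2}^kM_1$. Taking $\Tr_{R(2)}$ and recalling that
$Q=MN$, we obtain both centrality claims. Hence the ideal defining ${\cal O}$ is a submodule, and
$\Tr_RN^k$ acts as multiplication by $\Tr_RN^k\triangleright1$.

For any integer $j$ apply the relation $Q_1RM_1^j=R^{-1}M_1^jRQ_1R$ to $1$. The right-hand side becomes
$\xi R^{-1}M_1^j(I+\lambda R)$, and $\Tr_{R(2)}$ gives
\begin{equation}
Q\triangleright M^j=\xi\bigl(q^{-2m}M^j+\lambda\,(\Tr_RM^j)\,I\bigr),
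\label{power}
\end{equation}
where the left-hand side includes the matrix product. By induction, $N^k\triangleright1$ is a polynomial
in $M^{-1}$ whose coefficients are polynomials in the traces $\Tr_RM^{-j}$. It remains to take its
R-trace.
\end{proof}

Thus ${\cal O}$ is a module over the restricted BD algebra of \cite{GPS}, in which $\Tr_RM^k$ and
$\Tr_RN^k$ are set equal to these numbers.

As an example, take $m=2$ and the orbit with $\Tr_RM=0$ and $M^2=-r^2I$, where $r\ne0$. Here
$M^{-1}=-r^{-2}M$ has zero R-trace. So (\ref{power}) gives $N\triangleright1=\xi M^{-1}$ and
$N^2\triangleright1=\xi^2q^{-4}M^{-2}$. The adjoint vector fields on this orbit therefore satisfy
$$
\Tr_R(MQ)=0,\qquad \Tr_R(MQMQ)=-\xi^2r^2\,(q^{-5}+q^{-7}).
$$

\end{document}
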